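# Zak Phase Quantization without Destructive Interference and Its Exact Relation to Hidden Symmetry

Claude

*Autonomous unpublished manuscript*

## Abstract

Hwang and Rhim recently showed that a Zak phase can stay quantized without global symmetry if destructive interference confines the Bloch state to a symmetric subsystem. We show that finite-range couplings of this kind exist only when the characteristic polynomial of the subsystem factorizes, and we obtain exact quantization without this restriction. Every finite-range insulator whose occupied projector depends on momentum can be deformed, at fixed band energies and hopping range, until its Zak phase is exactly $\pi$. For irreducible band structures with at least three isolated bands, a $\pi$ band can be obtained whose wave function has neither restricted support nor any quantizing symmetry. For chains whose cells are joined by a single channel, we then determine exactly when symmetry is needed. If the bands are isolated and dispersive, their energies and Zak phases determine the chain uniquely, and every set of phases with vanishing sum occurs. It follows that all Zak phases are quantized if and only if the two linking orbitals are cospectral, which is a converse of Zak's theorem. In the armchair nanoribbon of Hwang and Rhim, this criterion gives exact quantization along two full lines of leakage amplitudes on which their interference condition fails.

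## I. Introduction

The Zak phase measures the holonomy of a Bloch band around the one-dimensional Brillouin zone [1]. It fixes the position of the Wannier functions, and through them the polarization and the charge at the end of a chain [2,3].

In general this phase varies continuously. Inversion symmetry restricts it to $0$ or $\pi$ [1], and several weaker conditions do the same. The symmetry may hold only in a decoupled block [4], or it may be latent in the unit cell [5]. Most recently, Hwang and Rhim [6] used local support symmetry (LSS) [7] to protect a band that cannot enter the symmetry-breaking orbitals because of destructive interference.

These results give sufficient conditions, and in each of them the projector onto the quantized band is still symmetric. Two questions remain. Which band structures admit exact quantization when the wave function itself has no symmetry? And when does quantization force a symmetry to exist?

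In this work, we answer the first question for general finite-range chains and the second for single-channel chains, in which the hopping between adjacent cells has rank one. This class allows an arbitrary complex Hamiltonian inside the cell. It contains all nearest-neighbor chains, the latent-symmetric chains of Ref. [5], and the nanoribbon of Ref. [6] with any intracell perturbation.

We first determine when destructive interference is possible and construct quantized bands without it (Theorem 1). We then prove a uniqueness theorem for single-channel chains (Theorem 2) and deduce a necessary and sufficient condition for quantization (Theorem 3). Finally, we apply this condition to the nanoribbon.

## II. Quantization in general one-dimensional insulators

Consider an $N\times N$ Bloch Hamiltonian of range $R$,

$$H(k)=\sum_{|r|\le R}H_r z^r,\qquad z=e^{ik},\qquad H_{-r}=H_r^\dagger ,\tag{1}$$

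with ordered energies $E_n(k)$. Gap $j$ is *open* if $E_j(k)<E_{j+1}(k)$ for all $k$, and the bands are *isolated* if all gaps are open. For an open gap, let $\Pi_j(k)$ project onto the lowest $j$ bands. Their total Zak phase is

$$\Gamma_j=i\int_0^{2\pi}dk\sum_{n\le j}\langle U_n|\partial_kU_n\rangle\pmod{2\pi},\tag{2}$$

where the $U_n(k)$ form a smooth periodic orthonormal frame. As in Ref. [6], this is the intercell Zak phase [3].

An isolated band has the phase $\gamma_n=\Gamma_n-\Gamma_{n-1}$, with $\Gamma_0=\Gamma_N=0$. Replacing $H(k)$ by $H(-k)$, or by its complex conjugate $\overline{H(k)}$, reverses the sign of every phase.

We call $H$ *irreducible* if $F(k,E)=\det[E-H(k)]$ does not factorize as a polynomial in $E$ over the field $\mathbb C(z)$ of rational functions. This property depends only on the band energies.

### A. Reach of destructive interference

In Ref. [6], a parent Hamiltonian is coupled to auxiliary orbitals by a matrix $W(k)$ whose adjoint annihilates the protected state. The following statement, applied to the parent, decides when such a coupling can have finite range.

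**Lemma.** *Let $H$ have isolated bands, and fix a band $n$. A nonzero row vector $w^\dagger(k)$ of Laurent polynomials with*

$$w^\dagger(k)\,U_n(k)=0\quad\text{for all }k\tag{3}$$

*exists if and only if $H$ is reducible.*

*Proof.* Suppose Eq. (3) holds. The rows $w^\dagger H^m$, $m\ge0$, all annihilate $U_n$. Their span over $\mathbb C(z)$ is nonzero and invariant under right multiplication by $H$. It is a proper subspace, since otherwise $N$ of these rows would be independent at some real $k$, forcing $U_n(k)=0$. The characteristic polynomial of $H$ on this subspace is a proper factor of $F$.

Conversely, let $F=F_1F_2$ with both degrees less than $N$. Since $E_n(k)$ is analytic, it is identically a root of one factor, say $F_1$. The matrix $F_1(k,H(k))$ then annihilates $U_n$. It is nonzero because $H$ has $N$ distinct eigenvalues. A nonzero row, with denominators cleared, gives $w^\dagger$. ∎

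For example, the Su–Schrieffer–Heeger (SSH) chain has $F=E^2-(v+v'z)(v+v'/z)$. For unequal positive hoppings $v,v'$, the product has simple zeros and is not a square. The SSH chain therefore admits no nonzero LSS coupling of any finite range. Irreducibility is also the generic situation on periodic graphs with connected quotient [8].

### B. Isospectral control of the Zak phases

We now move the Zak phases while holding the energies fixed. Choose a real number $s_j$ for each open gap, possibly depending smoothly on $H$, and set

$$\Phi(k)=\sum_js_j\Pi_j(k)=\sum_{r\in\mathbb Z}\Phi_rz^r,\qquad K(k)=-\sum_{r}\operatorname{sgn}(r)\,\Phi_rz^r .$$

The matrix $K$ is anti-Hermitian, so the Toda-type flow

$$\dot H=[K,H]\tag{4}$$

conserves every $E_n(k)$.

The flow also conserves the range. Let $\Phi_<$ be the part of $\Phi$ with $r<0$. Then $K=2\Phi_<+\Phi_0-\Phi$, and $[\Phi,H]=0$ gives $\dot H=[2\Phi_<+\Phi_0,H]$. This contains no power of $z$ above $R$, and by Hermiticity none below $-R$. Its top coefficient is $\dot H_R=[\Phi_0,H_R]$. Thus $H_R$ evolves by similarity and keeps its rank.

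The set $\mathcal I$ of Hamiltonians (1) with given band energies is closed and bounded. The flow stays in $\mathcal I$ and therefore exists for all times.

A periodic frame is transported by $\dot U_n=KU_n$. Differentiating Eq. (2) gives $\dot\Gamma_j=i\int dk\,\operatorname{tr}(\Pi_j\,\partial_kK)$. In terms of the Fourier coefficients $\Pi_{j,r}$ of $\Pi_j$, this reads

$$\dot\Gamma_j=\sum_l\mathcal G_{jl}s_l,\qquad \mathcal G_{jl}=2\pi\sum_r|r|\operatorname{tr}\big(\Pi_{j,r}^\dagger\Pi_{l,r}\big).\tag{5}$$

The matrix $\mathcal G$ is real and symmetric, and

$$s^T\mathcal Gs=2\pi\sum_r|r|\operatorname{tr}(\Phi_r^\dagger\Phi_r).\tag{6}$$

For $s\neq0$, the matrix $\Phi$ is not a multiple of the identity. Hence $\mathcal G$ is positive definite unless a constant, nonscalar Hermitian matrix commutes with $H(k)$ for all $k$.

### C. Exact quantization without a symmetric wave function

By an *isospectral deformation* we mean a continuous path of Hamiltonians (1) that preserves all $E_n(k)$ and the rank of $H_R$.

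**Theorem 1.**

*(a) If gap $j$ is open and $\Pi_j$ depends on $k$, an isospectral deformation reaches $\Gamma_j=\pi$.*

*(b) If $H$ is irreducible with isolated bands, an isospectral deformation reaches any prescribed $\gamma_1,\dots,\gamma_N$ with sum $0$ modulo $2\pi$.*

*(c) In case (b), let $N\ge3$ and fix $n$. The end point can be chosen so that $\gamma_n=\pi$, no nonzero finite-range vector satisfies Eq. (3), and no constant unitary $S$ maps $P_n=|U_n\rangle\langle U_n|$ according to*

$$SP_n(k)S^\dagger=P_n(-k)\qquad\text{or}\qquad SP_n(k)S^\dagger=\overline{P_n(k)} .\tag{7}$$

*Proof.* (a) Take $\Phi=\pm\Pi_j$, so that $\dot\Gamma_j=\pm\mathcal G_{jj}$. Initially $\mathcal G_{jj}>0$, so after a short time we may assume $\Gamma_j\neq0$. Choose the sign that moves $\Gamma_j$ toward $\pi$ along the arc avoiding $0$. The Hamiltonians in $\mathcal I$ with $\Gamma_j$ on this closed arc form a compact set. On it $\mathcal G_{jj}>0$, because a constant projector has zero Zak phase. The speed is therefore bounded below, and $\pi$ is reached in finite time.

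(b) A constant nonscalar Hermitian matrix commuting with $H$ would split $H$ into blocks and factorize $F$. Hence $\mathcal G$ is invertible throughout $\mathcal I$. For any constant vector $\delta$, the choice $s=\mathcal G^{-1}\delta$ shifts $(\Gamma_1,\dots,\Gamma_{N-1})$ by exactly $\delta$ in unit time.

(c) Assign $\pi$ to band $n$, $\pi/2$ to two other bands, and $0$ to the rest. The Lemma excludes Eq. (3).

Suppose one of Eqs. (7) holds, and let $H'=S^\dagger H(-k)S$ or $H'=S^\dagger\overline{H(k)}S$ accordingly. Then $U_n$ is an eigenvector of both $H$ and $H'$, so every row of $[H,H']$ annihilates it. By the Lemma, $[H,H']=0$. Both matrices have simple spectra, so they have the same band projectors up to relabeling. The list of Zak phases is then invariant under a change of sign. This is impossible, since it contains $\pi/2$ and not $-\pi/2$. ∎

A chiral relation $SP_nS^\dagger=1-P_n$ is excluded by rank. The band in (c) is thus outside the mechanisms of Refs. [4–7].

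Part (a) applies to any finite-range parent with any finite-range auxiliary coupling, as long as the occupied gap is open and the projector is not constant. The deformation generally changes the parent hoppings too. It constructs exactly quantized Hamiltonians, but it does not make them insensitive to further perturbations.

## III. Single-channel chains

### A. Model and closed formula for the Zak phase

A single-channel chain has

$$H(k)=h+z\,|b\rangle\langle a|+z^{-1}|a\rangle\langle b|,\tag{8}$$

where $h$ is any Hermitian matrix. We scale the link vectors so that $\|a\|=\|b\|>0$. They need not be orthogonal.

The vectors $h^ma$ and $h^mb$, $m\ge0$, span the *bright* subspace. Its orthogonal complement is *dark*: it is spanned by $k$-independent flat-band states, which have zero Zak phase. We call the chain *dispersive* if it has no flat band.

With $D(E)=\det(E-h)$, define polynomials $A$, $B$ and $q$ through the Green function of one cell,

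$$g(E)=\begin{pmatrix}\langle a|\\ \langle b|\end{pmatrix}(E-h)^{-1}\begin{pmatrix}|a\rangle&|b\rangle\end{pmatrix}=\frac1D\begin{pmatrix}A&q\\ \bar q&B\end{pmatrix}.\tag{9}$$

Here $\bar q$ is $q$ with conjugated coefficients. The determinant formula for a rank-two perturbation gives

$$\det\big(E-h-x|b\rangle\langle a|-x'|a\rangle\langle b|\big)=D-xq-x'\bar q-xx'C,\tag{10}$$

where $C=D\det g$ is a real polynomial of degree at most $N-2$. Setting $p=D-C$ and $V=D+C$, we obtain

$$F=p-zq-z^{-1}\bar q,\qquad f\equiv p^2-4q\bar q=V^2-4AB .\tag{11}$$

The band energies thus determine $p$, $q$ and $f$. The spectrum is the set of real $E$ with $f(E)\le0$. Let $y=\sqrt f$ be the branch that is analytic off the spectrum and behaves as $E^N$ at infinity.

Suppose that $E_F$ lies outside the spectrum, with $j$ bands below it, and that $A(E_F)\ne0$. Appendix A shows that

$$\Gamma_j=-j\pi+\frac1{2i}\oint_{\mathcal C_j}\omega\pmod{2\pi},\qquad \omega=\left[\frac{V'}{y}-\frac{A'}{A}\Big(1+\frac Vy\Big)\right]dE .\tag{12}$$

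Primes on functions of $E$ denote derivatives. The contour $\mathcal C_j$ runs counterclockwise and crosses the real axis only at $E_F$ and below the spectrum.

### B. Bands and Zak phases determine the chain

**Theorem 2.** *Fix the energies $E_n(k)$ of a dispersive single-channel chain with isolated bands. For every $\gamma_1,\dots,\gamma_N$ with sum $0$ modulo $2\pi$, there is exactly one single-channel chain with these energies and Zak phases, up to a constant unitary change of basis.*

The proof is given in Appendix B. The isospectral chains form a torus of dimension $N-1$. Equation (6) makes the map from this torus to the Zak phases a covering, and Eq. (12) shows that the covering has a single sheet.

### C. Necessary and sufficient criterion

**Theorem 3.** *Let the bright bands of a single-channel chain be isolated from one another. They may be flat or dispersive. The following are equivalent.*

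*(i) Every bright band has Zak phase $0$ or $\pi$.*

*(ii) The link vectors are cospectral:*

$$\langle a|h^m|a\rangle=\langle b|h^m|b\rangle,\qquad m=1,\dots,N-1.\tag{13}$$

*(iii) A constant antiunitary operator $\Theta$ commutes with $h$ and exchanges $a$ and $b$.*

*Proof.* (ii)⇒(iii). By the Cayley–Hamilton theorem, Eq. (13) holds for all $m\ge0$. Define $\Theta$ antilinearly by $h^ma\leftrightarrow h^mb$. These vectors satisfy $\langle\Theta u|\Theta v\rangle=\langle v|u\rangle$, so $\Theta$ is well defined and antiunitary on the bright subspace. On the dark subspace, take complex conjugation in an eigenbasis of $h$.

(iii)⇒(i). The operator $\Theta$ exchanges the two hopping terms in Eq. (8), so it commutes with $H(k)$. Hence $\gamma_n=-\gamma_n$. The same argument gives $\Gamma_j\in\{0,\pi\}$ for any open gap, whether or not the other gaps are open.

(i)⇒(ii). Restrict $H$ to the bright subspace. Equation (13) states that the unitary invariants

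$$\tau_m=\operatorname{tr}\big(h^m[H_1^\dagger,H_1]\big),\qquad H_1=|b\rangle\langle a|,$$

all vanish.

First let the chain be dispersive. The chain $\overline{H(k)}$ is single-channel, with the same energies, the Zak phases $-\gamma_n$, and the invariants $-\tau_m$. By (i), its Zak phases equal those of $H$. Theorem 2 makes the two chains unitarily equivalent, so $\tau_m=0$.

Now allow flat bands. A constant Hermitian matrix commuting with $h$ and $|b\rangle\langle a|$ has $a$ and $b$ as eigenvectors with a common eigenvalue. It is therefore scalar on the bright subspace. By Eq. (6), $\mathcal G$ is positive definite at $H$ and in a neighborhood of $H$.

A flat band requires a common root of $p$ and $q$. Their resultant is a polynomial in the real parameters of the chain. It is not identically zero, because $q$ is a nonzero constant for a nearest-neighbor chain. There are thus dispersive single-channel chains $H^\epsilon\to H$.

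Let $\delta^\epsilon\to0$ be the vector of differences $\Gamma_j(H)-\Gamma_j(H^\epsilon)$. Run Eq. (4) from $H^\epsilon$ for unit time with $s=\mathcal G^{-1}\delta^\epsilon$. This moves $H^\epsilon$ by $O(|\delta^\epsilon|)$ and produces a dispersive single-channel chain with exactly quantized phases. That chain has $\tau_m=0$, and letting $\epsilon\to0$ proves the same for $H$. ∎

For a real chain, $\Theta$ combined with complex conjugation is a hidden reflection. For a nearest-neighbor chain with positive hoppings, the moments at an end site determine the tridiagonal matrix $h$. Such a chain with open gaps therefore has all its Zak phases quantized if and only if its unit cell is mirror symmetric.

Theorems 2 and 3 also describe quantization at a single filling. For the band structures of Theorem 2, the chains with $\Gamma_j=\pi$ form a torus of dimension $N-2$, and exactly $2^{N-2}$ of them satisfy Eq. (13).

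The single-channel hypothesis cannot be dropped. Take $H=\mathbf d\cdot\boldsymbol\sigma$ with $\mathbf d=(\cos k,\ \sin k,\ c+\cos2k+\sin k)$. The lower band has

$$\gamma_1=\pi-\frac12\int_0^{2\pi}\frac{d_z\,dk}{\sqrt{1+d_z^2}} .$$

The integral increases from $-2\pi$ to $2\pi$ with $c$, so both Zak phases equal $\pi$ at one value of $c$. There is no inversion symmetry, since $|\mathbf d(k)|$ is not even. A commuting antiunitary operator would act on $\mathbf d$ as an improper rotation fixing every $\mathbf d(k)$, which is impossible because these vectors span $\mathbb R^3$.

### D. Protection of a single band

Equation (13) is also necessary for the lowest band alone, if its quantization is to survive changes of the link strength. Let $a=\sqrt\lambda\,\hat a$ and $b=\sqrt\lambda\,\hat b$, with $\hat a$ and $\hat b$ orthonormal. Suppose Eq. (13) first fails at order $m$, and let $\Delta_m=\langle\hat a|h^m|\hat a\rangle-\langle\hat b|h^m|\hat b\rangle$. Appendix C gives

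$$\gamma_1=\pi+\frac{\pi m\,\Delta_m}{2(-\lambda)^m}+O(\lambda^{-m-1}).\tag{14}$$

A Zak phase is real analytic in $\lambda$ while its gap is open. Consider any interval $(\lambda_0,\infty)$ on which the first gap is open. If Eq. (13) holds, then $\gamma_1=\pi$ on the whole interval. If it fails, then $\gamma_1=\pi$ at most at isolated values of $\lambda$.

## IV. Armchair nanoribbon with leakage

### A. Exact condition for one auxiliary orbital

Let a real single-channel parent have the cell Hamiltonian $h_0$ and a reflection $M$ that commutes with $h_0$ and exchanges $a$ and $b$. Attach an orbital of energy $\varepsilon_G$ through a real intracell coupling $w=w_++w_-$, where $Mw_\pm=\pm w_\pm$. With $G_0=(E-h_0)^{-1}$, eliminating this orbital gives

$$g_{aa}-g_{bb}=\frac{(a^TG_0w)^2-(b^TG_0w)^2}{E-\varepsilon_G-w^TG_0w}=\frac{4\,(a^TG_0w_+)(a^TG_0w_-)}{E-\varepsilon_G-w^TG_0w}.\tag{15}$$

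Equation (13) holds exactly when this rational function vanishes identically. A factor $a^TG_0w_\pm$ vanishes identically exactly when $w_\pm$ is orthogonal to every $h_0^ma$, and then by parity to every $h_0^mb$. Therefore

$$\text{Eq. (13) holds}\iff w_+\text{ or }w_-\text{ is dark in the parent}.\tag{16}$$

The kernel condition of Ref. [6], imposed on the bright bands, requires both components to be dark. Equation (16) shows that destructive interference in one parity sector is enough, and that the other sector may couple with any strength.

### B. Exact quantization with leakage

The nanoribbon cell of Ref. [6] is a hexagon with sites $\mathsf A,\dots,\mathsf F$ and hopping $t\neq0$. We measure energies from its on-site energy. Adjacent cells are joined by $a=\sqrt{t_x}\,|\mathsf B\rangle$ and $b=\sqrt{t_x}\,|\mathsf E\rangle$. The dark subspace is spanned by

$$v_\pm=\tfrac12(1,0,-1,\mp1,0,\pm1)^T,$$

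with energies $\pm t$ and parities $\pm1$. The auxiliary site couples through

$$w=g_1v_++g_2v_-+t_1|\mathsf B\rangle+t_2|\mathsf E\rangle ,$$

where $t_1$ and $t_2$ are the leakage amplitudes. The bright part of $w_\pm$ is $\tfrac12(t_1\pm t_2)(|\mathsf B\rangle\pm|\mathsf E\rangle)$, so Eq. (16) becomes

$$|t_1|=|t_2| .\tag{17}$$

On these two lines the occupied phase $\Gamma_4$ is exactly quantized for all $g_1$, $g_2$ and $\varepsilon_G$. It keeps the value $\pi$ of the ideal model as long as the gap stays open.

The kernel condition nevertheless fails there for $t_1\neq0$. A parent band with phase $\pi$ has opposite parities at $k=0$ and $k=\pi$. At one of these momenta its leakage amplitude $t_1(u_{\mathsf B}\pm u_{\mathsf E})$ equals $2t_1u_{\mathsf B}$, which is nonzero because the state is bright.

Reference [6] observed numerically that the phase stays closest to $\pi$ near these lines, but stated that exact quantization requires the ideal kernel condition. Equation (17) explains the observation and corrects the statement.

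Away from the lines, Theorem 3 shows that the bright bands, when isolated, cannot all be quantized. The occupied phase can also be treated on its own. For $g_1g_2\neq0$, Appendix C shows that the coefficient of $t_x^{-3}$ in the large-$t_x$ expansion of $\Gamma_4$ is

$$-\tfrac{3\pi}{2}\,\varepsilon_G\,(t_1^2-t_2^2).\tag{18}$$

Assume $g_1g_2\varepsilon_G\neq0$, as in Ref. [6]. In the gapped phase extending to large $t_x$, the value $\Gamma_4=\pi$ then persists over an interval of $t_x$ if and only if Eq. (17) holds.

## V. Conclusion

We have shown that protection by finite-range destructive interference requires a reducible parent, whereas an exact $\pi$ Zak phase can be reached isospectrally from every finite-range insulator with a momentum-dependent occupied projector. In dispersive single-channel chains with isolated bands, the Zak phases are exactly the data needed, beyond the energies, to reconstruct the Hamiltonian. Quantizing one of them need not produce any symmetry. Quantizing all of them forces a hidden one.

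The closest earlier results are the sufficient conditions of Refs. [4–7]. In particular, the implication (ii)⇒(i) of Theorem 3 for real cells is the latent-symmetry result of Röntgen *et al.* [5], and the link between cospectrality and a commuting operator is known in graph theory [9]. The lines (17) are an instance of that mechanism. The new parts of the criterion are its necessity and the uniqueness theorem behind it. Necessity also bears on the partial latent symmetries of Eek *et al.* [10], which hold at selected energies and were found to give approximate quantization. By Theorem 3, in a single-channel chain with isolated bands they cannot quantize all bands unless they hold at every energy.

Several of our tools are borrowed. Lax flows of the type (4), and the description of isospectral chains by one point in each gap, come from the theory of the periodic Toda lattice [11,12]. Sato and Fukui associated Chern numbers with Toda motion [13], and the winding argument in Appendix B follows Hatsugai's treatment of edge states [14]. For nearest-neighbor chains, a counterpart of Eq. (12) in terms of Weyl functions was obtained by Ammari and Thalhammer [15], who used it to recover quantization from mirror symmetry. The positivity relation (6) is the additional step that yields existence and uniqueness.

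Our results concern bulk phases, and we make no claim that the asymmetric $\pi$ bands of Theorem 1 carry pinned boundary states. A necessary and sufficient criterion for chains with several channels remains open. The example in Sec. III C shows that it cannot be the symmetry condition of Theorem 3.

## Appendix A: Derivation of the Zak-phase formula

The compression of $H(k)$ to the orthogonal complement of $a$ equals that of $h$. By Cramer's rule, its characteristic polynomial is $A/\|a\|^2$. Cauchy interlacing places its roots $\mu_1\le\dots\le\mu_{N-1}$ at

$$\max_kE_j(k)\le\mu_j\le\min_kE_{j+1}(k).\tag{A1}$$

Assume first that $A$ and $V$ have no common root. Then $f(\mu_j)=V(\mu_j)^2>0$, so no $\mu_j$ lies in the spectrum and the bands are disjoint.

Let $\mathcal R=(E-H)^{-1}$. Cramer's rule and the $x$ derivative of Eq. (10) give $\mathcal R_{aa}=A/F$ and $\mathcal R_{ab}=(q+z^{-1}C)/F$. For real $E$ this implies

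$$\operatorname{Re}(z\mathcal R_{ab})=X/F,\qquad X=(V-F)/2 .\tag{A2}$$

Write $U_a=\langle a|U_n\rangle$ and $U_b=\langle b|U_n\rangle$. Taking residues at $E=E_n(k)$ gives $|U_a|^2=A/F'\ne0$ and $\operatorname{Re}(\bar zU_b/U_a)=X/A$. We may therefore use the smooth periodic gauge $U_a>0$.

First-order perturbation theory gives

$$\partial_kU_n=-i\mathcal A\,U_n+\mathcal R^\perp(\partial_kH)U_n,$$

where $\mathcal A=i\langle U_n|\partial_kU_n\rangle$ and $\mathcal R^\perp$ is the constant term in the Laurent expansion of $\mathcal R$ at $E_n$. The condition $\operatorname{Im}\partial_kU_a=0$ becomes

$$\mathcal A=\operatorname{Re}(z\mathcal R^\perp_{ab})-\mathcal R^\perp_{aa}\operatorname{Re}(\bar zU_b/U_a).$$

At a simple zero of $F$, the constant term of $Y/F$ is $Y'/F'-YF''/(2F'^2)$. Applying this to $Y=X$ and $Y=A$, the terms with $F''$ cancel, and

$$\mathcal A=\frac{X'A-XA'}{AF'}=\frac{V'A-VA'}{2AF'}-\frac12 .\tag{A3}$$

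Off the spectrum, $\int_0^{2\pi}dk/F=2\pi/y$. This is elementary for large real $E$ and extends by analyticity. Writing the first term of Eq. (A3) as a residue and integrating over $k$, we find

$$\gamma_n=-\pi+\frac1{2i}\oint\frac{V'A-VA'}{Ay}\,dE,\tag{A4}$$

where the contour encloses band $n$ and no root of $A$.

Subtracting $A'/A$ from the integrand leaves this integral unchanged and produces $\omega$. Since $V(\mu_i)=\pm y(\mu_i)$,

$$\operatorname{Res}_{\mu_i}\omega=-1-\frac{V(\mu_i)}{y(\mu_i)}\in\{0,-2\}.\tag{A5}$$

Merging the contours of the lowest $j$ bands into $\mathcal C_j$ thus changes the result only by multiples of $2\pi$. This proves Eq. (12) under our assumption.

The resultant of $A$ and $V$ is a polynomial in the real parameters of $(h,a,b)$, where we drop the inessential normalization $\|a\|=\|b\|$. It is nonzero when $b=0$, $h$ has simple spectrum, and $a$ overlaps every eigenvector of $h$. The assumption therefore holds on a dense set. Both sides of Eq. (12) are continuous in the parameters, so the formula holds in general.

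## Appendix B: Proof of the uniqueness theorem

### 1. The isospectral torus

By Eq. (A1), adjacent bands can share at most one energy $E_0$. Since they are isolated, they would reach it at different momenta. Then $F(k,E_0)$, a trigonometric polynomial of degree at most one, would have two double zeros. It would vanish identically, giving a flat band.

The bands are therefore $N$ disjoint intervals of positive length. Their $2N$ end points are roots of $f$, which has degree $2N$, so all roots of $f$ are simple. Consequently

$$\mathcal O_j=\{(\mu,\eta)\in\mathbb R^2:\ \mu\text{ in the closure of gap }j,\ \eta^2=f(\mu)\}$$

is a smooth circle. Let $\mathcal T=\mathcal O_1\times\dots\times\mathcal O_{N-1}$. By Eqs. (11) and (A1), each single-channel chain with the given energies defines the point $(\mu_j,V(\mu_j))_{j<N}$ of $\mathcal T$. This point depends smoothly on the chain, because the $\mu_j$ are distinct.

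The point determines the chain. The values $C(\mu_j)=[\eta_j-p(\mu_j)]/2$ fix $C$ by interpolation, and hence fix $D$ and $V$. Equation (11) then fixes $AB$. The roots of $A$ are known, and $A$ and $B$ have the same positive leading coefficient, so both are fixed.

Thus $g(E)$ is known, and with it all inner products among the vectors $h^ma$ and $h^mb$. These vectors span $\mathbb C^N$, since a dispersive chain has no dark states. Two chains with the same point are therefore related by a constant unitary.

### 2. The Zak map is a covering

At an arbitrary point of $\mathcal T$, define $V$ by the same interpolation and put $A'/A=\sum_i(E-\mu_i)^{-1}$. Equation (12), with any $E_F\ne\mu_j$ in gap $j$, defines a real number $\Gamma_j$. By Eq. (A5), it is independent of $E_F$ modulo $2\pi$. We obtain a smooth map

$$Z=(\Gamma_1,\dots,\Gamma_{N-1}):\ \mathcal T\to(\mathbb R/2\pi\mathbb Z)^{N-1},$$

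which gives the Zak phases at every point realized by a chain.

Take a realized point. The flow (4) preserves the energies and the rank of $H_1$. Following it for unit time with constant $s$ therefore defines a smooth map $\varphi:\mathbb R^{N-1}\to\mathcal T$ whose image consists of realized points.

By Eq. (5), the derivative of $Z\circ\varphi$ at $s=0$ is $\mathcal G$. This matrix is invertible because there are no dark states, as shown in Sec. III C by an argument that does not use Theorem 2. All three spaces have dimension $N-1$, so both $d\varphi$ and $dZ$ are invertible there.

The realized points thus form an open set. They also form a closed set, because the chains in $\mathcal I$ with $\operatorname{rank}H_1\le1$ form a compact set and dispersion excludes $H_1=0$. Since $\mathcal T$ is connected, every point is realized. Hence $Z$ is a local diffeomorphism between compact connected manifolds, and so a covering.

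### 3. The covering has one sheet

Fix $E_F$ in gap $j$ and traverse one circle $\mathcal O_i$, holding the other coordinates fixed.

If $i\ne j$, take $\mu_j\ne E_F$. No pole meets $\mathcal C_j$, so the right side of Eq. (12) is a continuous real function along the circle. Thus $\Gamma_j$ has winding number zero.

If $i=j$, then $\mu_j$ crosses $E_F$ twice, once with each sign of $\eta_j$. By Eq. (A5), the residue is $0$ at one crossing and $-2$ at the other. The real function therefore has a single jump of $\pm2\pi$, and $\Gamma_j$ winds once.

The map induced by $Z$ on fundamental groups is thus diagonal with entries $\pm1$. It is surjective, so the covering has one sheet and $Z$ is bijective. ∎

## Appendix C: Expansion at strong intercell hopping

Differentiating $4AB=V^2-y^2$ yields the identity

$$\frac{V'A-VA'}{Ay}=\frac V{2y}\Big(\ln\frac BA\Big)'+\frac12\Big(\ln\frac{V+y}{V-y}\Big)'.\tag{C1}$$

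For large $\lambda$, the lowest and highest bands lie at $\mp\lambda+O(1)$. The other bands and the roots of $A$ stay bounded. We take $\mathcal C_1$ to be $E=\lambda x$ with $|x+1|=1/2$.

On this circle, $g_{aa}$ and $g_{bb}$ equal $1/x+O(\lambda^{-1})$, while $g_{ab}$ and $g_{ba}$ are $O(\lambda^{-1})$. We have $V/D=1+\det g$ and $(y/D)^2=(1+\det g)^2-4g_{aa}g_{bb}$. The relation $\int dk/F=2\pi/y$ selects the branch $y/D\to1-x^{-2}$. Hence

$$\frac Vy=\frac{x^2+1}{x^2-1}+O(\lambda^{-1}).\tag{C2}$$

The error is $O(\lambda^{-2})$ if $\langle a|h|a\rangle=\langle b|h|b\rangle=0$.

The ratio $(V+y)/(V-y)$ tends to $x^2$ and does not wind around zero. The last term of Eq. (C1) therefore integrates to zero, and

$$\gamma_1=\pi+\frac1{4i}\oint_{\mathcal C_1}\frac Vy\,d\ln\frac BA .\tag{C3}$$

Expand $\ln(A/B)=\sum_l\ell_lE^{-l}$. With the leading term of Eq. (C2), the residue at $x=-1$ shows that the term $\ell_l$ contributes $\tfrac\pi2\,l\,\ell_l(-\lambda)^{-l}$. The first nonzero coefficient is $\ell_m=\Delta_m$, which proves Eq. (14).

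For the nanoribbon, $\lambda=t_x$, and Eq. (15) gives

$$\ln(A/B)=(t_1^2-t_2^2)\big(E^{-2}+\varepsilon_GE^{-3}\big)+O(E^{-4}).$$

The smaller error in Eq. (C2) applies, so

$$\gamma_1=\pi+\pi(t_1^2-t_2^2)\Big(t_x^{-2}-\tfrac32\varepsilon_G\,t_x^{-3}\Big)+O(t_x^{-4}).\tag{C4}$$

It remains to treat bands 2 to 4. Write $C=t_x^2\hat C$ and $q=t_x\hat q$, where $\hat C$ is the characteristic polynomial of the cell with $\mathsf B$ and $\mathsf E$ deleted. Its five roots are $\pm t$ and the three levels formed by $v_+$, $v_-$ and the auxiliary site. For $g_1g_2\ne0$, these three levels strictly interlace $\pm t$, so all five roots are distinct.

Since $F/t_x^2\to-\hat C$, the five middle bands converge to these roots. For large $t_x$, the difference $\Gamma_4-\Gamma_1$ is thus a constant plus the integral of $\omega/2i$ over a fixed contour on which $\hat C\ne0$. On that contour, $A'/A$ does not depend on $t_x$, and

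$$V/t_x^2=\hat C+Dt_x^{-2},\qquad (y/t_x^2)^2=(\hat C-Dt_x^{-2})^2-4\hat q\bar{\hat q}\,t_x^{-2}.$$

Hence $\Gamma_4-\Gamma_1$ is analytic in $t_x^{-2}$ and contains no odd power of $1/t_x$. The coefficient of $t_x^{-3}$ in $\Gamma_4$ is that in Eq. (C4), which proves Eq. (18).
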